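\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage{enumerate}
\usepackage{hyperref}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Gm}{\mathbb{G}_{\mathrm{m}}}
\newcommand{\Kbar}{{\overline{K}}}
\newcommand{\Ecal}{\mathcal{E}}
\newcommand{\Ocal}{\mathcal{O}}
\newcommand{\Div}{\operatorname{Div}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\PSL}{\operatorname{PSL}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\an}{{\mathrm{an}}}
\newcommand{\hhat}{\widehat{h}}
\renewcommand{\epsilon}{\varepsilon}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\title[Irreducible terms in elliptic nets]{Irreducible terms in elliptic nets over function fields}
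\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $D_Q$ be the divisor along which a section $Q$ of an elliptic surface over a number field meets the zero section. We prove that, as $Q$ ranges over a Mordell--Weil group of any rank, $D_Q$ is irreducible outside one fixed finite set unless there is a Kummer-theoretic obstruction. The result holds for nonisotrivial surfaces under a non-unit condition at the multiplicative fibers, and for split surfaces whose $j$-invariant is nonintegral above two rational primes. It is an elliptic analogue of Schinzel's conjecture on lacunary polynomials. The proof combines the arithmetic Hodge index theorem on Kummer covers with Roth's method for irregularities of distribution in arithmetic progressions.
\end{abstract}

\maketitle

\section{Introduction}

Let $K$ be a number field, let $C/K$ be a smooth projective geometrically irreducible curve, and let $E/K(C)$ be an elliptic curve with minimal proper regular model $\Ecal\to C$ and zero section $\Ocal$. A nonzero point $Q\in E(K(C))$ determines a section $\sigma_Q$ and an effective divisor
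\[
  D_Q=\sigma_Q^*(\Ocal)\in\Div(C).
\]
The divisors $D_{nP}$ attached to the multiples of one point form an \emph{elliptic divisibility sequence} (EDS). The divisors $D_Q$ attached to all points of a group $\Lambda\subset E(K(C))$ are a function field version of Stange's \emph{elliptic nets}~\cite{Stange}. A divisor is \emph{irreducible over $K$} if it is one $\Gal(\Kbar/K)$-orbit taken with multiplicity one.

An EDS over $\QQ$ is expected to have only finitely many prime terms~\cite{EEW}. Ingram, Mah\'e, Silverman, Stange and Streng~\cite{IMSSS} found that the situation over $K(C)$ is different. Assuming that $E$ is split (that is, defined over $K$) and has no CM, and that $D_P$ is irreducible of prime degree, they proved that $D_{\ell P}-D_P$ is irreducible for a set of primes $\ell$ of positive lower density. Their proof uses the Galois action on the torsion points of a fixed elliptic curve. No such description of $D_Q$ is available when $E$ varies, or when $Q$ ranges over a group of higher rank. We treat both situations here.

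Division of $Q$ is an obstruction to irreducibility. For instance, $D_{2R}$ contains $D_R$, which has about a quarter of its degree. The following definition excludes all obstructions of this type.

\begin{definition}
A point $Q\in E(K(C))$ is \emph{Kummer generic} if, for every $m\ge1$, the $m^2$ solutions of $mS=Q$ are conjugate over $\Kbar(C)$.
\end{definition}

For split $E$ this says that $Q$ is not the image of a $\Kbar(C)$-point under an isogeny of degree greater than one. If the monodromy group of $\Ecal$ is $\SL_2(\ZZ)$, it says that $Q$ is not divisible by any prime in $E(\Kbar(C))$. See Proposition~\ref{prop:kummer}.

\begin{definition}
Let $c\in C(\Kbar)$ be a point whose fiber has type $I_n$ with $n\ge1$. For $R\in E(K(C))$, the section $nR$ meets the identity component of this fiber, a copy of $\Gm$, in a point $\alpha_c(R)\in\Kbar^*$. We call $R$ a \emph{unit section} if $\alpha_c(R)$ is an algebraic unit for every such $c$.
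\end{definition}

\begin{theorem}\label{thm:main}
Assume that $j(E)$ is nonconstant, and let $\Lambda$ be a subgroup of $E(K(C))$. There is a finite set $Z\subset C(\Kbar)$ with the following properties.
\begin{enumerate}[\upshape(a)]
\item If all unit sections in $\Lambda$ are torsion, then for every Kummer generic $Q\in\Lambda$ the part of $D_Q$ outside $Z$ is zero or irreducible over $K$.
\item If $\Lambda$ contains at least one section that is not a unit section, then the same conclusion holds for all Kummer generic $Q$ outside a subset of $\Lambda$ of density zero.
\end{enumerate}
\end{theorem}

In (b), points are ordered by canonical height. The sections that vanish at a given point of $Z$ form a subgroup of $\Lambda$. So in case (a) the whole divisor $D_Q$ is irreducible for every Kummer generic $Q$ of large height outside finitely many such subgroups.

\begin{example}\label{ex:intro}
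On the curve
\[
  y^2=x^3+x^2+T(x-3)(x-8)
\]
over $\QQ(T)$, take $P_1=(3,6)$ and $P_2=(8,24)$, and write the denominator of $x(aP_1+bP_2)$ as $D_{a,b}(T)^2$. There is a finite list of polynomials such that, for all coprime $a$ and $b$, removing from $D_{a,b}$ the factors on this list leaves a constant or an irreducible element of $\QQ[T]$. We verify the hypotheses in Section~\ref{sec:ex}.
\end{example}

A split surface has no singular fibers. Primes of multiplicative reduction of $E/K$ can take their place.

\begin{theorem}\label{thm:split}
Let $E$ be defined over $K$, and let $\Lambda\subset E(K(C))$ be a subgroup with $\Lambda\cap E(K)$ finite. Assume that $j(E)$ is not an algebraic integer. There are a finite set $Z\subset C(\Kbar)$ and a constant $c>0$ such that the following hold for every Kummer generic $Q\in\Lambda$.
\begin{enumerate}[\upshape(a)]
\item Every point of $D_Q$ outside $Z$ has degree at least $c\deg D_Q$ over $K$.
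\item If $j(E)$ is nonintegral at two places with different residue characteristics, then the part of $D_Q$ outside $Z$ is zero or irreducible over $K$.
\end{enumerate}
\end{theorem}

The same proof applies to the terms of prime index in a single sequence.

\begin{theorem}\label{thm:eds}
Assume that $j(E)$ is nonconstant, and let $P\in E(K(C))$ be Kummer generic and not a unit section. Then $D_{\ell P}-D_P$ is irreducible over $K$ for all but finitely many primes $\ell$.
\end{theorem}

\begin{remark}
The hypotheses on unit sections and on the denominator of $j(E)$ come from our method, and we have not been able to remove them. They supply a finite place at which many zeros of $Q$ are highly ramified. Section~\ref{sec:ex} gives an example that the method does not cover.
\end{remark}

We describe the proof. Write $\deg D_Q\approx N^2$. At a suitable finite place, a positive proportion of the zeros of $Q$ fall into about $N$ clusters $Y_k$, each of size about $N$, indexed by consecutive integers $k$. Inertia acts transitively, or almost so, on a typical cluster. A Galois orbit $A$ therefore tends to contain either all of $Y_k$ or none of it. On the other hand, the Kummer cover obtained by dividing $Q$ by $m$ separates the clusters according to $k\bmod m$. The Hodge index theorem on this cover shows that $A$ is distributed very evenly among the clusters in every arithmetic progression. By an argument of Roth, a set of integers cannot be so evenly distributed unless it is almost empty or almost full. A height estimate rules out the first possibility.

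Section~\ref{sec:history} reviews earlier work. Section~\ref{sec:heights} contains the two global estimates, and Section~\ref{sec:annuli} deduces from them our main result on Galois orbits. The theorems are proved in Sections~\ref{sec:proofmain} and~\ref{sec:proofsplit}. Section~\ref{sec:mag} compares Kummer genericity with magnification, and Section~\ref{sec:ex} gives examples.

\section{History and Motivation}\label{sec:history}

For the multiplicative group, the rank one problem is the factorization of $f(T)^n-1$. It is governed by the cyclotomic version of Hilbert's irreducibility theorem due to Dvornicich and Zannier~\cite{DZ}. In rank two one intersects a curve $F(x,y)=0$ in $\Gm^2$ with a varying subtorus, which amounts to factoring $F(T^a,T^b)$. Schinzel~\cite{Schinzel} conjectured that, outside finitely many ratios $a:b$ and apart from cyclotomic factors, every factorization is explained by an isogeny of $\Gm^2$. Amoroso and Sombra~\cite{AS} proved an analogue in which the coefficients lie in a function field. Theorems~\ref{thm:main} and~\ref{thm:split} are elliptic statements of the same kind. A basis of $\Lambda$ maps $C$ to a fibered power of $\Ecal$, and $D_Q$ is the intersection of this curve with a subgroup scheme of codimension one.

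Such intersections have been much studied since the work of Bombieri, Masser and Zannier~\cite{BMZ}. Their points have bounded height~\cite{Sil83}. Only finitely many lie in subgroups of codimension two, by theorems of Barroero and Capuano~\cite{BC} in the nonisotrivial case and, in the split case, of Habegger and Pila~\cite{HP} following work of Viada~\cite{Viada} and others. Their multiplicities are bounded~\cite{CDMZ,UU}, and DeMarco and Mavraki~\cite{DM1,DM2} proved that their Galois orbits equidistribute.

Much less was known about the sizes of these orbits. The estimates used in~\cite{BC,MZ} come from lower bounds for canonical heights and upper bounds for torsion~\cite{David}. They give a small power of $N$ in general, and about $N/\log N$ in rank one, whereas $\deg D_Q$ has order $N^2$. Stoll~\cite{Stoll} obtained finer information on torsion parameters in the Legendre family by $2$-adic methods.

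Our argument borrows several ideas. The use of inertia on a Tate curve when $j$ is nonintegral goes back to Serre~\cite{Serre}. Bounding a discrepancy by smoothing points over small discs and using positivity of the energy is the method of Favre and Rivera-Letelier~\cite{FRL}. The averaging of local heights in Lemma~\ref{lem:index} is due to Elkies and to Hindry and Silverman~\cite{HS}. The Fourier argument in Step~3 of the proof of Proposition~\ref{prop:orbit} is adapted from Roth~\cite{Roth}. What we add is a discrepancy bound that is uniform over all sections and their Kummer covers, and the observation that these covers detect arithmetic progressions of clusters.

\section{Heights and the Hodge Index Theorem}\label{sec:heights}

In this section and the next we assume either that $j(E)$ is nonconstant, or that $E$ is defined over $K$, has no CM, and $\Lambda\cap E(K)$ is finite. The group $\Lambda$ is finitely generated, and we assume that its rank $r$ is positive. The canonical height of $E/K(C)$ defines a Euclidean norm $|R|=\hhat_E(R)^{1/2}$ on $\Lambda\otimes\RR$, and
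\begin{equation}\label{eq:degree}
  \deg D_R=|R|^2+O(1);
\end{equation}
see~\cite[\S5]{IMSSS}. Implied constants may depend on $K$, $C$, $E$, $\Lambda$ and other fixed data. They never depend on the varying section $Q$, the point $t$ or the integer $m$.

Fix a nonempty affine open set $C^0\subset C$ and an \'etale map $z:C^0\to\mathbb{A}^1$, both defined over $K$, such that $E$ has a Weierstrass equation with unit discriminant over $K[C^0]$. For $t\in C^0(\Kbar)$ put
\[
  L_t=\{R\in\Lambda : R(t)=O\}.
\]
Specialization is injective on torsion, so $L_t$ is torsion free. We use three known results.

\begin{prop}\label{prop:known}
\leavevmode
\begin{enumerate}[\upshape(a)]
\item The points $t\in C^0(\Kbar)$ with $L_t\ne0$ have bounded height.
\item The group $L_t$ has rank at least $2$ for only finitely many $t$.
\item For nontorsion $R\in\Lambda$ we have $\sum_{t\in C(\Kbar)}\max\{0,\ord_tD_R-1\}\ll1$.
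\end{enumerate}
\end{prop}

\begin{proof}
Part (a) is the specialization theorem of Silverman~\cite{Sil83}, due in the split case to Demjanenko and Manin. Part (b) is~\cite[Theorem~2.1]{BC} when $j(E)$ is nonconstant and~\cite[Theorem~1.1]{HP} when $E$ is split. In the split case, (c) is the Riemann--Hurwitz formula. Otherwise, Ulmer and Urz\'ua~\cite{UU} define integers $I(R,t)\ge0$ that are positive at smooth fibers and equal to $\ord_tD_R$ on the support of $D_R$. They prove that $\sum_t(I(R,t)-1)$ depends only on $\Ecal$, which gives (c).
\end{proof}

We remove the points in (b) from $C^0$, so that \emph{$L_t$ is cyclic for every $t\in C^0(\Kbar)$}. For a place $w$ of a number field $F$, the absolute value $|\cdot|_w$ extends a standard one on $\QQ$, and $n_w=[F_w:\QQ_w]/[F:\QQ]$. We write $\lambda_w$ for the normalized N\'eron local height~\cite[Chapter~VI]{ATAEC}, so that $\hhat=\sum n_w\lambda_w$.

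\subsection{Small points on a fiber}

\begin{lemma}\label{lem:index}
Let $t\in C^0(\Kbar)$ satisfy $L_t=\ZZ Q\neq0$, and put $N=|Q|$. Fix $c>0$. Let $0<\sigma\le1$, and let $W$ be a set of places of $K(t)$ with $\sum_{w\in W}n_w\ge\sigma$. Suppose that $\Lambda$ is partitioned into $I$ classes in such a way that
\[
  \lambda_w\bigl(R(t)-R'(t)\bigr)\ge c\qquad\text{for all $w\in W$}
\]
whenever $R$ and $R'$ lie in the same class and $R(t)\ne R'(t)$. Then
\[
  I\gg_c\sigma^{r+2}N.
\]
Moreover, every $t$ with $L_t=\ZZ Q$ satisfies
\begin{equation}\label{eq:weak}
  [K(t):K]\gg N^{1/(r+2)}.
\end{equation}
\end{lemma}

\begin{proof}
By Proposition~\ref{prop:known}(a), the height of $j(E_t)$ is bounded and $\hhat(R(t))\ll|R|^2$. The quadratic form $R\mapsto\hhat(R(t))$ is nonnegative and vanishes at $Q$, so
\[
  \hhat(R(t))\ll\operatorname{dist}(R,\RR Q)^2.
\]
Approximating equally spaced points of the segment from $0$ to $Q/2$ by lattice points gives $\gg N$ elements of $\Lambda$ that are distinct modulo $Q$ and lie within bounded distance of $\RR Q$. Sort them by their class, and by the position of their projections to $Q^\perp$ in a grid whose mesh is a small multiple of $\sqrt\sigma$. We obtain $M\gg_c\sigma^{(r-1)/2}N/I$ distinct points $S_i\in E_t(K(t))$, all coming from one class, with $\hhat(S_i-S_j)\le c\sigma/2$.

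At every place we have
\[
  \sum_{i\ne j}\lambda_w(S_i-S_j)\ge-\frac M{12}\log^+|j(E_t)|_w
  -\epsilon_w\Bigl(\frac12M\log M+\frac{16}5M\Bigr),
\]
where $\epsilon_w$ is $1$ if $w$ is archimedean and $0$ otherwise; see~\cite[\S3]{Petsche}, applied over a field of semistable reduction. Use this outside $W$ and the hypothesis on $W$. Summing over all places gives
\[
  \tfrac12c\sigma M(M-1)\ge c\sigma M(M-1)-O(M\log 2M).
\]
Hence $M\ll_c\sigma^{-2}$, which proves the first assertion.

For~\eqref{eq:weak}, let $W$ consist of one archimedean place, and write $E_t(\CC)=\CC/(\ZZ+\ZZ\tau)$ with $\tau$ in the standard fundamental domain. A lemma of Hindry and Silverman gives $\lambda_w(a+b\tau)\ge1/288$ for real $a,b$ with $|a|,|b|\le1/24$, not both zero~\cite[\S3]{Petsche}. So we may take $I=24^2$ and $\sigma=1/[K(t):\QQ]$.
\end{proof}

\subsection{A discrepancy bound on Kummer covers}

For $Q\in\Lambda$ and $m\ge1$, the curve
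\[
  \{(t,S): t\in C^0,\ S\in E_t,\ mS=Q(t)\}
\]
is a finite \'etale cover of $C^0$. Let $C_m(Q)$ be its smooth compactification. Then $Q$ is Kummer generic if and only if every $C_m(Q)$ is geometrically irreducible. A zero $t\in C^0(\Kbar)$ of $Q$ has the distinguished lift $\tilde t=(t,O)$, which is defined over $K(t)$. We first find a disc of controlled size around $\tilde t$ at every place.

\begin{lemma}\label{lem:discs}
Let $Q\in\Lambda$ with $N=|Q|\ge2$, let $m\le N$, and let $t\in C^0(\Kbar)$ be a simple zero of $Q$. There are numbers $0<r_w\le1$, indexed by the places of $K(t)$ and almost all equal to $1$, with
\[
  \sum_wn_w\log(1/r_w)\ll\log N,
\]
such that the following hold on the disc $|T|_w<r_w$.
\begin{enumerate}[\upshape(i)]
\item There is an analytic map $\eta$ to $C^0$ with $\eta(0)=t$ and $z(\eta(T))=z(t)+T$.
\item The section $Q\circ\eta$ vanishes only at $T=0$.
\item The map $\eta$ lifts to an analytic map to $C_m(Q)$ that sends $0$ to $\tilde t$.
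\end{enumerate}
\end{lemma}

\begin{proof}
A \emph{family of size $H$} will mean a family of real numbers $B_w\ge1$, almost all equal to $1$, with $\sum n_w\log B_w\le H$. Say that $R\in\Lambda$ is \emph{$B$-bounded} at $w$ if $R\circ\eta$ is represented on $|T|_w<1/B$ by an analytic vector $X(T)$ of projective coordinates with
\[
  \|X(0)\|_w=1,\qquad\|X(T)-X(0)\|_w\le B|T|_w.
\]
Fix generators of $\Lambda$ and a complete system of addition laws for the Weierstrass equation~\cite{BL}. Since $t$ has bounded height, the implicit function theorem and the Nullstellensatz provide a family $(B_w)$ of size $O(1)$, with $B_w\ge2$ at archimedean places, that has the following properties.
\begin{itemize}
\item The map $\eta$ exists on $|T|_w<1/B_w$. There the Weierstrass coefficients are bounded by $B_w$ and differ from their values at $0$ by at most $B_w|T|_w$.
\item The generators of $\Lambda$ are $B_w$-bounded.
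\item At any pair of points of $E_t(\CC_w)$ with coordinate vectors of norm $1$, one of the addition laws takes a value of norm at least $1/B_w$.
\end{itemize}
Suppose that $R$ and $R'$ are $B$-bounded with $B\ge B_w$. Substituting their coordinate vectors into a suitable addition law and rescaling shows that $R\pm R'$ are $B_w^aB$-bounded, where $a$ is a constant. The point $Q$ is obtained from the generators by $O(\log N)$ additions and subtractions. Hence $Q$ is $B'_w$-bounded for a family $(B_w')$ of size $O(\log N)$.

Let $s=-x/y$ be the usual parameter at $O$. Enlarge $(B'_w)$, keeping its size $O(\log N)$. Then $f(T)=s(Q(\eta(T)))$ is analytic and bounded by $1$ on $|T|_w<1/B'_w$. The same use of addition laws lets us assume that multiplication by $m$ on $E_{\eta(T)}$ is given by a series $ms+O(s^2)$ that is analytic and bounded by $1$ for $|T|_w,|s|_w<1/B'_w$.

Put $\kappa_w=1/8$ if $w$ is archimedean and $\kappa_w=1$ otherwise. An analytic function $a_1T+a_2T^2+\cdots$ that is bounded by $1$ on $|T|_w<1/B$ is injective on the disc of radius $\kappa_w|a_1|_w/B^2$, and the image of that disc contains the disc of radius $\kappa_w^2|a_1|_w^2/B^2$. Apply this to $f$ and to multiplication by $m$. Since $|f(T)|_w\le B'_w|T|_w$ and $|f'(0)|_w\le B_w'$, properties (i)--(iii) hold with
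\[
  r_w=\kappa_w^2\,|f'(0)|_w\,\min\{1,|m|_w\}^2\,(B'_w)^{-4}.
\]
The zero $t$ is simple, so $f'(0)\in K(t)^*$. The product formula now gives the stated bound.
\end{proof}

At a finite place $v$ we write $C_v^\an$ for the Berkovich curve over $\CC_v$, and we use the potential theory of~\cite{Thuillier}. We fix an embedding $\Kbar\subset\CC_v$ for every place $v$ of $K$.

\begin{prop}\label{prop:hodge}
Fix a finite place $v$ of $K$ and a compact segment $\Gamma_0\subset C_v^\an$ consisting of points of types $2$ and $3$. Let $Q\in\Lambda$ with $N=|Q|\ge2$, let $m\le N$, and assume that $C_m(Q)$ is geometrically irreducible. Let $\Gamma$ be the preimage of $\Gamma_0$ in $C_m(Q)_v^\an$, and let $D$ be the set of simple zeros of $Q$ in $C^0(\Kbar)$.

Let $\phi:D\to\QQ$ be Galois invariant with sum zero. Let $F$ be a continuous real function on $C_m(Q)^\an_v$ that is piecewise $C^1$ on $\Gamma$ and locally constant off $\Gamma$. Then
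\[
  \Bigl|\sum_{t\in D}\phi(t)F(\tilde t)\Bigr|^2
  \ll\log N\,\sum_{t\in D}\phi(t)^2\int_\Gamma|F'|^2 .
\]
\end{prop}

\begin{proof}
The $\QQ$-divisor $\sum\phi(t)(\tilde t)$ on $C_m(Q)$ has degree zero and is defined over $K$. For each place $w$ of $K$, let $G_w$ be its N\'eron function. Thus $G_w$ is harmonic away from the points $\tilde t$, and near $\tilde t$ it has the form
\[
  G_w=-\phi(t)\log|z-z(t)|_w+\gamma_{t,w}+o(1).
\]
The sum $\sum_t\phi(t)\gamma_{t,w}$ is the local self-intersection of the divisor with respect to the parameters $z-z(t)$; see~\cite[\S5]{Gross}. By the Hodge index theorem of Faltings and Hriljac~\cite{Faltings,Hriljac}, the global self-intersection is the negative of the N\'eron--Tate pairing of the divisor with itself. Hence
\begin{equation}\label{eq:hodge}
  \sum_wn_w\sum_t\phi(t)\gamma_{t,w}\le0.
\end{equation}

Lemma~\ref{lem:discs}, applied to one point in each Galois orbit, gives discs $U_{t,w}$ around the points $\tilde t$. Divide the archimedean radii by $3$. Then the discs at a given place are disjoint. Indeed, if two of them met, the two local inverses of the \'etale map $z$ would agree on the smaller disc, contrary to property (ii) for the larger one. The diameters of the points of $z(\Gamma_0)$ are bounded below, so after dividing the radii at $v$ by a constant, the discs $U_{t,v}$ also avoid $\Gamma$. The resulting radii $r_{t,w}$ satisfy
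\begin{equation}\label{eq:radii}
  \sum_wn_w\sum_t\phi(t)^2\log(1/r_{t,w})\ll\log N\sum_t\phi(t)^2.
\end{equation}

Fix $w$. In the following computation we shrink the discs slightly, and afterwards let their radii increase to $r_{t,w}$. Let $\mu_t$ be the uniform probability measure on the boundary of $U_{t,w}$, which is a point mass if $w$ is finite, and put $\mu=\sum\phi(t)\mu_t$. Subtracting $\phi(t)\log(r_{t,w}/|z-z(t)|_w)$ from $G_w$ on each $U_{t,w}$ leaves a continuous potential $G^0$ for $\mu$. It is harmonic inside each disc, so
\[
  \sum_t\phi(t)\gamma_{t,w}=\sum_t\phi(t)^2\log r_{t,w}+\int G^0\,d\mu.
\]
The last integral is the Dirichlet energy of $G^0$ and is nonnegative. If $w=v$, then $F$ is constant on each closed disc, so $\sum\phi(t)F(\tilde t)=\int F\,d\mu$. This integral is the Dirichlet pairing of $F$ with $G^0$, and the Cauchy--Schwarz inequality gives
\[
  \Bigl|\sum_t\phi(t)F(\tilde t)\Bigr|^2\ll\int G^0\,d\mu\cdot\int_\Gamma|F'|^2.
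\]
Combining these statements with~\eqref{eq:hodge} and~\eqref{eq:radii} proves the proposition.
\end{proof}

\section{Galois Orbits on Tate Annuli}\label{sec:annuli}

\begin{definition}
Let $v$ be a finite place of $K$, written as an additive valuation with $v(K_v^*)=\ZZ$. A \emph{Tate annulus} at $v$ consists of the following data, all defined over $K_v$:
\begin{itemize}
\item an open subset $U\subset C_v^\an$ with a coordinate $x$ that identifies it with an annulus $\{v(x)\in J\}$, where $J$ is a nonempty open interval;
\item a unit $q$ on $U$ with $v(q)>0$, and an isomorphism $\Ecal|_U\cong\Gm/q^\ZZ$;
\item for each $R\in\Lambda$, a unit $u_R$ on $U$ that represents $R$.
\end{itemize}
A unit $u$ on $U$, defined over an unramified extension of $K_v$, satisfies $v(u)=b+n\,v(x)$ for some integers $b$ and $n$. We write $[u]=(b,n)$ and define a homomorphism
\[
  \Delta_U:\Lambda\to\ZZ,\qquad\Delta_U(R)=\det\bigl([q],[u_R]\bigr).
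\]
Let $n_U$ be the gcd of the two entries of $[q]$, and let $g(R)$ be the gcd of the four entries of $[q]$ and $[u_R]$, so $g(R)\mid n_U$. We say that $U$ has \emph{defect dividing $\delta$} if, for every $R\in\Lambda$, there is a factorization $g(R)=g_1g_2$ with $g_2\mid\delta$ such that $q$ and $u_R$ are $g_1$-th powers of units over an unramified extension of $K_v$.
\end{definition}

All three theorems will follow from the next proposition.

\begin{prop}\label{prop:orbit}
Let $U$ be a Tate annulus of defect dividing $\delta$, and let $\epsilon>0$. Let $Q\in\Lambda$ be such that $N=|Q|$ is sufficiently large, $|\Delta_U(Q)|\ge\epsilon N$, and $C_m(Q)$ is geometrically irreducible for all $m\le N^{2/3}$. Let $D$ be the set of simple zeros of $Q$ in $C^0(\Kbar)$, and let $A$ be the Galois orbit of a point $t_0\in C^0(\Kbar)$ with $L_{t_0}=\ZZ Q$. Then $A\subset D$, and
\[
  \rho=\#A/\#D
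\]
lies within $N^{-1/5}$ of a positive integer multiple of $1/\delta$.
\end{prop}

\begin{proof}
Constants may now depend on $U$ and $\epsilon$. By~\eqref{eq:weak} we have $\#A\gg N^{1/(r+2)}$, so Proposition~\ref{prop:known}(c) gives $A\subset D$. Together with~\eqref{eq:degree}, it also gives $\#D=N^2+O(1)$. We will apply Proposition~\ref{prop:hodge} to the function
\[
  \phi=1_A-\rho,\qquad\text{which satisfies}\qquad\sum_{t\in D}\phi(t)^2\le\#A.
\]

\smallskip\noindent\emph{Step 1: the clusters.}
Put $\Delta=\Delta_U(Q)$, so $|\Delta|\asymp N$. Write $g(Q)=g_1g_2$ as in the definition, and choose units $q_1$ and $u_1$ over an unramified extension with $q=q_1^{g_1}$ and $u_Q=u_1^{g_1}$. Regard $v(q)$ and $v(u_Q)$ as affine functions of $\xi=v(x)$, and set
\[
  \beta(\xi)=v(u_Q)/v(q),\qquad\text{so that}\qquad\beta'(\xi)=\Delta/v(q)^2.
\]
Fix compact intervals $J_0\subset J_1\subset J$ of positive length, and a smooth function $\psi:J\to[0,1]$ that equals $1$ on $J_0$ and is supported in the interior of $J_1$. On $J_1$ we have $|\beta'|\asymp N$.

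For each integer $k\in\beta(J_1)$, define
\[
  \xi_k=\beta^{-1}(k),\qquad (b_k,n_k)=[u_1]-k[q_1],\qquad
  Y_k=\{t\in U: u_1(t)=q_1(t)^k\},
\]
and put $s_k=|n_k|$ and $h_k=\gcd(b_k,n_k)$. At $\xi_k$ we have $g_1n_k\,v(q)=\Delta$. Hence
\[
  s_k\asymp N,\qquad\xi_k=-b_k/n_k,\qquad h_k\mid\Delta.
\]
The Newton polygon of $u_1q_1^{-k}-1$ shows that this function has $s_k$ zeros, counted with multiplicity, and that all of them have $v(x)=\xi_k$. They are zeros of $Q$ with the same multiplicities. So Proposition~\ref{prop:known}(c) gives
\begin{equation}\label{eq:size}
  s_k-O(1)\le\#(D\cap Y_k)\le s_k.
\end{equation}
The inertia group at $v$ preserves $A\cap Y_k$. The size of each of its orbits on $Y_k$ is divisible by the denominator of $\xi_k$. Therefore
\begin{equation}\label{eq:inertia}
  \#(A\cap Y_k)\equiv0\pmod{s_k/h_k}.
\end{equation}
We will play this congruence against an upper bound for the discrepancies
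\[
  d_k=\#(A\cap Y_k)-\rho\,\#(D\cap Y_k).
\]

\smallskip\noindent\emph{Step 2: arithmetic progressions of clusters.}
Let $m\le\sqrt N$. For each $j\in\ZZ/m\ZZ$, let $f_j$ be a continuous, piecewise $C^1$ function on $J$ with support in $J_1$. We claim that
\begin{equation}\label{eq:sieve}
  \Bigl|\sum_kd_k\,f_{k\bmod m}(\xi_k)\Bigr|^2
  \ll\#A\,\log N\cdot m\sum_{j\bmod m}\int|f_j'|^2.
\end{equation}

A point of $C_{g_1m}(Q)$ above $U$ is a point of $U$ together with a class $y\bmod q^\ZZ$ such that $y^{g_1m}\in u_Qq^\ZZ$. For $j\in\ZZ$, let $V_j$ be the set of those points that have a representative $y$ with
\[
  y^m=u_1q_1^{-j}.
\]
Then $V_j$ is open and closed in the preimage of $U$ and has degree $m$ over $U$. It depends only on $j\bmod g_1m$, and different residue classes give disjoint sets. The lift $\tilde t$ of a zero $t\in D\cap U$ is the class $y\in q^\ZZ$. It lies in $V_j$ exactly when $u_1(t)=q_1(t)^k$ for some $k\equiv j\pmod{g_1m}$.

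Define $F$ to be $f_{j\bmod m}(v(x))$ on $V_j$, and $0$ outside the sets $V_j$. Then $\sum\phi(t)F(\tilde t)$ is the sum on the left of~\eqref{eq:sieve}. Let $\Gamma_0$ be the part of the skeleton of $U$ above $J_1$. Pulling a function back by a finite map of degree $m$ multiplies its Dirichlet energy by $m$. So, up to the normalization of the metric,
\[
  \int_\Gamma|F'|^2=g_1m\sum_{j\bmod m}\int|f_j'|^2.
\]
As $g_1\le n_U$, we have $g_1m\le N^{2/3}$, and~\eqref{eq:sieve} follows from Proposition~\ref{prop:hodge}.

\smallskip\noindent\emph{Step 3: a mean square bound.}
We next prove that
\begin{equation}\label{eq:roth}
  \sum_{k\in\beta(J_0)}d_k^2\ll\#A\,\sqrt N\log N.
\end{equation}
Put $a_k=\psi(\xi_k)d_k$ for $k\in\beta(J_1)$ and $a_k=0$ for all other integers $k$. Let $\widehat a(\theta)=\sum a_ke^{2\pi ik\theta}$ and $H=\lfloor\sqrt N/2\rfloor$, and let
\[
  \Phi(\theta)=\frac{\sin^2\pi H\theta}{H\sin^2\pi\theta}
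\]
be the Fej\'er kernel. For $1\le m\le2H$, define
\begin{align*}
  G(k)&=\sum_{|i|<H}\Bigl(1-\frac{|i|}H\Bigr)a_{k+mi},\\
  S_m&=\sum_ka_kG(k)=\int_0^1|\widehat a(\theta)|^2\,\Phi(m\theta)\,d\theta.
\end{align*}
We have $0\le\Phi\le H$ and $|e^{2\pi i\theta}-1|^2\Phi(\theta)\le4/H$. By Parseval's identity,
\[
  \sum_kG(k)^2\le HS_m,\qquad\sum_k\bigl(G(k+m)-G(k)\bigr)^2\le\frac{4S_m}H.
\]
Let $G_j:\RR\to\RR$ interpolate linearly the values of $G$ on $j+m\ZZ$. Then
\[
  \sum_{j\bmod m}\int G_j^2\le mHS_m,\qquad
  \sum_{j\bmod m}\int|G_j'|^2\le\frac{4S_m}{mH}.
\]
Now take $f_j=\psi\cdot(G_j\circ\beta)$. Since $|\beta'|\asymp N$ on $J_1$, we get
\[
  m\sum_{j\bmod m}\int|f_j'|^2\ll\Bigl(\frac{m^2H}N+\frac NH\Bigr)S_m\ll\sqrt N\,S_m.
\]
The left side of~\eqref{eq:sieve} is $S_m^2$, so $S_m\ll\#A\sqrt N\log N$.

By Dirichlet's theorem, for every $\theta$ there is an $m\le2H$ such that $m\theta$ is within $1/(2H)$ of an integer. For this $m$ we have $\Phi(m\theta)\ge4H/\pi^2$. Hence
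\[
  H\sum_ka_k^2\ll\sum_{m\le2H}S_m\ll H\,\#A\sqrt N\log N,
\]
which gives~\eqref{eq:roth}.

\smallskip\noindent\emph{Step 4: the orbit is not small.}
We show that $\rho\ge N^{-o(1)}$. Apply~\eqref{eq:sieve} with $m=1$ and a fixed nonzero smooth function $f:J\to[0,1]$ supported in $J_0$. Using~\eqref{eq:size} and~\eqref{eq:weak}, we find
\[
  \sum_{k\in\beta(J_0)}\#(A\cap Y_k)
  \ge\rho\sum_kf(\xi_k)\,\#(D\cap Y_k)-O\bigl(\sqrt{\#A\log N}\bigr)\gg\#A.
\]
The integer $\Delta$ has $N^{o(1)}$ divisors. So for one of them, say $h$, the set
\[
  \mathcal{K}=\{k\in\beta(J_0):h_k=h\}
\]
has the property that $A'=A\cap\bigcup_{k\in\mathcal{K}}Y_k$ has at least $N^{-o(1)}\#A$ elements. The points of $A'$ are embeddings of $K(t_0)$ into $\CC_v$. They induce a set $W$ of places of $K(t_0)$ with $\sum_{w\in W}n_w\ge N^{-o(1)}$.

We claim that $h\le N^{o(1)}$. For $k\in\mathcal{K}$, the integer vector $e_k=(b_k,n_k)/h$ satisfies $\det([q],e_k)=\Delta'$, where $\Delta'=\Delta/(g_1h)$. Suppose that $R\in\Lambda$ has $\Delta_U(R)=i\Delta'$ with $i\in\ZZ$. Then $[u_R]-ie_k$ is an integer vector parallel to $[q]$, so
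\[
  n_U[u_R]\in\ZZ[q]+\ZZ e_k.
\]
The affine function with coefficients $e_k$ vanishes at $\xi_k$. Hence $v(u_R^{n_U})\in v(q)\ZZ$ at every point of $A'$. It follows that the subgroup
\[
  \Lambda'=n_U\cdot\{R\in\Lambda:\Delta'\mid\Delta_U(R)\}
\]
specializes at $t_0$ to points that lie on the identity component at every $w\in W$. A nonzero point of this kind has $\lambda_w\ge\frac1{12}\log|1/q|_w\gg1$; see~\cite[VI.4]{ATAEC}. The index of $\Lambda'$ is $O(N/h)$. Lemma~\ref{lem:index}, applied to the cosets of $\Lambda'$, gives $N/h\ge N^{1-o(1)}$, as claimed.

Put $e=\min_{k\in\mathcal{K}}s_k/h$, so $e\ge N^{1-o(1)}$. By~\eqref{eq:inertia}, each nonempty set $A\cap Y_k$ with $k\in\mathcal{K}$ has at least $e$ elements. If $\rho s_k\le e/2$ held for all $k\in\mathcal{K}$, we would get
\[
  \sum_{k\in\mathcal{K}}d_k^2\ge\frac14\sum_{k\in\mathcal{K}}\#(A\cap Y_k)^2
  \ge\frac e4\,\#A'\ge N^{1-o(1)}\#A,
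\]
contradicting~\eqref{eq:roth}. Therefore $\rho\gg e/N\ge N^{-o(1)}$.

\smallskip\noindent\emph{Step 5: conclusion.}
The gcd of the four entries of $[q_1]$ and $[u_1]$ is $g_2$, so $g_2\mid h_k$ for all $k$. A prime $\ell$ divides $h_k/g_2$ if and only if
\[
  [u_1]/g_2\equiv k\,[q_1]/g_2\pmod\ell.
\]
This holds for at most one class $k\bmod\ell$, and for none unless $\ell\mid\Delta$. The interval $\beta(J_0)$ has length $\gg N$. By inclusion--exclusion over the prime factors of $\Delta$, it contains at least $N^{1-o(1)}$ integers $k$ with $h_k=g_2$. Since $\#A\ll N^2$, the bound~\eqref{eq:roth} shows that one of them has $|d_k|\le N^{3/4+o(1)}$. For this $k$, \eqref{eq:size} gives
\[
  \Bigl|\rho-\frac{\#(A\cap Y_k)}{s_k}\Bigr|\le N^{-1/4+o(1)}.
\]
By~\eqref{eq:inertia} the fraction is a multiple of $1/g_2$, and hence of $1/\delta$. By Step~4 it is not zero.
\end{proof}

\section{Proof of Theorems~\ref{thm:main} and~\ref{thm:eds}---Nonisotrivial Surfaces}\label{sec:proofmain}

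Extending $K$ can only split Galois orbits, and we may enlarge $Z$ to make it Galois stable. So in proving any of the three theorems we may keep $\Lambda$ fixed and replace $K$ by a finite extension. We may also assume that $\Lambda$ has positive rank.

\begin{lemma}\label{lem:cusp}
After a finite extension of $K$, the following holds. For every $c\in C(\Kbar)$ with multiplicative fiber and every finite place $v$, there is a Tate annulus $U$ at $v$ of defect dividing $1$ such that $\Delta_U=\pm v\circ\alpha_c$.
\end{lemma}

\begin{proof}
Extend $K$ so that each such $c$ is rational and has split multiplicative fiber. Let the fiber at $c$ have type $I_n$, and let $x$ be a local parameter at $c$. Over $K(\!(x)\!)$ the curve $E$ is a Tate curve, with
\[
  q=\gamma x^n(1+O(x)),\qquad u_R=a_Rx^{n_R}(1+O(x)).
\]
Extend $K$ again so that $\gamma$, and the numbers $a_R$ for a set of generators of $\Lambda$, are $n$-th powers in $K$.

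These series converge on a small punctured $v$-adic disc about $c$. For $q$ and the isomorphism with the Tate curve, this follows from the usual formulas. The punctured Berkovich disc is contractible and the Tate uniformization is a topological covering, so each section lifts to a unit on it. This unit is meromorphic at $c$, and so it agrees with $u_R$ up to a power of $q$.

Shrink the disc until the factors $1+O(x)$ of $q$ and of the generators are $n$-th powers, and let $U$ be a concentric annulus inside it. For any $R\in\Lambda$, the integer $g(R)$ divides both $n$ and $n_R$. Hence $q$ and $u_R$ are $g(R)$-th powers, and the defect divides $1$. Finally, $\alpha_c(R)^{\pm1}=a_R^n/\gamma^{n_R}$, and this number has valuation $-\Delta_U(R)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
(a) Only finitely many of the homomorphisms $v\circ\alpha_c$ are nonzero on $\Lambda$, and by hypothesis their common kernel is finite. They take integer values, so they are jointly injective on $\Lambda\otimes\RR$. Lemma~\ref{lem:cusp} therefore gives finitely many Tate annuli of defect dividing $1$, and an $\epsilon>0$, such that
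\[
  \max_U|\Delta_U(Q)|\ge\epsilon|Q|\qquad\text{for all $Q\in\Lambda$.}
\]

Let $Q$ be Kummer generic with $|Q|$ large, and let $t_0\in C^0(\Kbar)$ be a zero of $Q$. The point $Q$ is not divisible by any prime in $\Lambda$, so it generates the cyclic group $L_{t_0}$. By Proposition~\ref{prop:orbit}, the zero $t_0$ is simple, and its orbit contains more than half of the simple zeros of $Q$ in $C^0$. There cannot be two such orbits. So the part of $D_Q$ in $C^0$ is irreducible. We take for $Z$ the union of $C\smallsetminus C^0$ and the supports of the finitely many remaining divisors $D_Q$.

(b) Lemma~\ref{lem:cusp} gives an annulus with $\Delta_U\ne0$. For each $\epsilon>0$, the argument above applies to all but finitely many Kummer generic $Q$ with $|\Delta_U(Q)|\ge\epsilon|Q|$, with $Z=C\smallsetminus C^0$. The points that violate this inequality have upper density $O(\epsilon)$, and $\epsilon$ is arbitrary.
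\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:eds}]
Take $\Lambda=\ZZ P$, and use Lemma~\ref{lem:cusp} to choose $U$ with $\Delta_U(P)\ne0$. Put $Q=\ell P$. The ratio $|\Delta_U(Q)|/|Q|$ is a positive constant. If $\ell$ is large, every $m\le|Q|^{2/3}$ is prime to $\ell$, and $S\mapsto\ell S$ is an isomorphism from $C_m(P)$ to $C_m(Q)$. So Proposition~\ref{prop:orbit} applies. It shows that the points of $C^0$ at which $P$ has exact order $\ell$ are simple zeros of $Q$ and form one orbit.

By the rigid divisibility proved in~\cite[\S5]{IMSSS}, the divisor $D_{\ell P}-D_P$ is supported on the points that occur in $D_{\ell P}$ and in no earlier term. Each of the finitely many points outside $C^0$ has this property for at most one $\ell$. This completes the proof.
\end{proof}

\section{Proof of Theorem~\ref{thm:split}---Split Surfaces}\label{sec:proofsplit}

An elliptic curve with nonintegral $j$-invariant has no CM, so Sections~\ref{sec:heights} and~\ref{sec:annuli} apply. We extend $K$ so that, at every place $v$ with $v(j(E))<0$, the curve $E$ has split multiplicative reduction and $C$ has a split semistable model.

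\begin{lemma}\label{lem:nodes}
Let $v$ be such a place, with residue characteristic $p$. There are finitely many Tate annuli $U$ at $v$, all of defect dividing a fixed power of $p$, and an $\epsilon>0$, such that $\max_U|\Delta_U(R)|\ge\epsilon|R|$ for all $R\in\Lambda$.
\end{lemma}

\begin{proof}
Write $E_v^\an=\Gm/q^\ZZ$ with $q\in K_v$. The semistable model decomposes $C_v^\an$ into a finite set of vertices, finitely many open annuli $U$ corresponding to the nodes, and open discs~\cite{BoL}. Each annulus and each disc has a vertex in its closure. The annuli and discs are contractible, so on each of them a map $R:C\to E$ lifts to a unit $u_R$. Thus each $U$ is a Tate annulus, with $[q]=(v(q),0)$.

Suppose that $\Delta_U(R)=0$ for all $U$. Then $v(u_R)$ is constant on each annulus. It is also constant on each disc, since $u_R$ is a unit. So the composite
\[
  C_v^\an\xrightarrow{\ R\ }E_v^\an\longrightarrow\RR/v(q)\ZZ
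\]
has finite image. Hence $R$ is not surjective, so it is constant, and by hypothesis it is torsion. As before, this gives $\epsilon$.

Let $g_1$ be the part of $g(R)$ prime to $p$. Each of $q$ and $u_R$ has the form $ax^n(1+f)$, where $|f|_v<1$ on $U$ and $g_1$ divides both $v(a)$ and $n$. Such a unit is a $g_1$-th power over an unramified extension. So the defect divides the $p$-part of $v(q)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:split}]
Let $Q$ be Kummer generic with $|Q|$ large, and let $t_0\in C^0(\Kbar)$ be a zero of $Q$. As before, $L_{t_0}=\ZZ Q$. By Lemma~\ref{lem:nodes} and Proposition~\ref{prop:orbit}, the zero $t_0$ is simple, and the density $\rho$ of its orbit is within $|Q|^{-1/5}$ of a positive multiple of $1/\delta$, where $\delta$ is a fixed power of $p$. In particular $\rho\ge1/(2\delta)$, which gives (a).

In case (b), the same $\rho$ is also within $|Q|^{-1/5}$ of a positive multiple of $1/\delta'$, where $\delta'$ is fixed and prime to $\delta$. For large $|Q|$ the two multiples coincide, so both equal $1$. Hence $\rho>1/2$, and there is only one orbit. In both cases we define $Z$ as in the proof of Theorem~\ref{thm:main}.
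\end{proof}

\section{Magnification and Kummer Generic Points}\label{sec:mag}

In~\cite[\S6]{IMSSS}, a sequence is called \emph{magnified} when its generating point is the image of a rational point under an isogeny of degree greater than one, and such sequences are shown to have only finitely many irreducible terms. In the two main cases, Kummer genericity is exactly the absence of magnification over $\Kbar(C)$.

\begin{prop}\label{prop:kummer}
Let $Q\in E(K(C))$.
\begin{enumerate}[\upshape(a)]
\item If $E$ is split, then $Q$ is Kummer generic if and only if the map $Q:C\to E$ does not factor over $\Kbar$ through an isogeny of degree greater than one.
\item If the monodromy group of $\Ecal$ is $\SL_2(\ZZ)$, then $Q$ is Kummer generic if and only if $Q\notin\ell E(\Kbar(C))$ for every prime $\ell$.
\end{enumerate}
\end{prop}

\begin{proof}
Embed $\Kbar$ in $\CC$. The logarithms of $Q$ at a base point form a coset of the period lattice, which we identify with $\ZZ^2$. Analytic continuation acts on them through a group $G\subset\ZZ^2\rtimes\SL_2(\ZZ)$. The solutions of $mS=Q$ correspond to $\ZZ^2/m\ZZ^2$, so $Q$ is Kummer generic if and only if $G$ is transitive on this set for every $m$.

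In case (a), $G$ is the group of translations by the image of $H_1(C,\ZZ)$ in $H_1(E,\ZZ)$. Both conditions say that this image is the whole lattice.

In case (b), the condition is clearly necessary. Assume that it holds, so that $G$ has no fixed point modulo any prime. The translations in $G$ form an $\SL_2(\ZZ)$-stable subgroup $k\ZZ^2$ with $k\ge0$. Choose an element $\iota(x)=c-x$ of $G$ above $-1$. For $\gamma\in G$, the element $\gamma\iota\gamma^{-1}\iota$ is translation by $2\gamma(c/2)-c$. Hence
\[
  \gamma(c/2)\equiv c/2\pmod{\tfrac k2\ZZ^2}\qquad\text{for all $\gamma\in G$.}
\]
If an odd prime $\ell$ divided $k$, then $c/2$ would give a fixed point modulo $\ell$. If $4$ divided $k$, then the class of $c/2$ in $\QQ^2/\ZZ^2$ would be fixed by $\SL_2(\ZZ)$. It would be zero, and $c/2$ would give a fixed point modulo $2$. So $k$ is $1$ or $2$. On the four points of $\ZZ^2/2\ZZ^2$, the group $G$ contains a $3$-cycle and has no fixed point, so it is transitive. Hence $G$ is transitive on $\ZZ^2$.
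\end{proof}

\section{Examples}\label{sec:ex}

\subsection{A nonisotrivial net of rank two}
We return to Example~\ref{ex:intro}. The cubic $x^3+x^2+T(x-3)(x-8)$ has discriminant
\[
  T\,(25T^3+526T^2-20471T-96).
\]
The surface is rational, with a fiber of type $I_1$ at $T=0$ and a fiber of type $I_2^*$ at infinity. The smooth locus of the fiber $y^2=x^3+x^2$ is identified with $\Gm$ by $(y+x)/(y-x)$. Thus
\[
  \alpha_0(aP_1+bP_2)=3^a2^b.
\]
So $P_1$ and $P_2$ are independent, and the group $\Lambda$ that they generate has no nonzero unit section. By the Shioda--Tate formula, the geometric rank is $2$ and all finite fibers are irreducible.

The poles of $j$ therefore have order $1$ or $2$. So the image of the monodromy group in $\PSL_2(\ZZ)$ has all cusp widths dividing $2$, and it contains the image of $\Gamma(2)$. The cubic is irreducible over $\overline\QQ(T)$ and its discriminant is not a square, so the monodromy modulo $2$ is full. Hence the monodromy group surjects onto $\PSL_2(\ZZ)$, and so it equals $\SL_2(\ZZ)$.

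By Shioda's height formula~\cite{Shioda}, every nonzero section $R$ over $\overline\QQ$ has $\langle R,R\rangle\ge2-\frac32=\frac12$. Equality holds for $P_1$ and $P_2$, which are disjoint from $\Ocal$ and meet far components of the fiber at infinity. Every vector of $\Lambda\otimes\RR$ is then within squared distance $\frac14$ of $\Lambda$ for this pairing. It follows that $\Lambda=E(\overline\QQ(T))$. By Proposition~\ref{prop:kummer}(b), the point $aP_1+bP_2$ is Kummer generic exactly when $\gcd(a,b)=1$. Theorem~\ref{thm:main}(a) now gives the assertion of Example~\ref{ex:intro}.

\subsection{Curves in the square of an elliptic curve}
Let $E$ be the curve $y^2=x^3+x+3$. Its $j$-invariant is $6912/(13\cdot19)$. Let $C\subset E\times E$ be any smooth ample curve defined over a number field $K$, and let $P_1$ and $P_2$ be the two projections. By the Lefschetz theorem, $H_1(C,\ZZ)$ surjects onto $H_1(E\times E,\ZZ)$. So no nontrivial combination of $P_1$ and $P_2$ is constant, and $aP_1+bP_2$ is Kummer generic whenever $\gcd(a,b)=1$. Theorem~\ref{thm:split}(b) gives a finite set $Z$ such that, for every elliptic curve $B\subset E\times E$ through the origin, the points of $C\cap B$ outside $Z$ are all conjugate over $K$.

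\subsection{A unit section}
The curve $y^2=x^3-T^2x+1$ with the point $P=(T,1)$ appears in~\cite[\S5]{IMSSS}. Its multiplicative fibers have the form
\[
  y^2=(x-\theta)^2(x+2\theta),\qquad 2\theta^3=1,\quad T=\pm\sqrt3\,\theta.
\]
At each of them,
\[
  \alpha_c(P)+\alpha_c(P)^{-1}=\frac{2(T+5\theta)}{T-\theta}=8\pm6\sqrt3.
\]
This is an algebraic integer, so $P$ is a unit section. We do not know whether $D_{\ell P}-D_P$ is irreducible for all large primes $\ell$ in this example.

\end{document}
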